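\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Riccati Diffusions for Spiked $\beta$-Corners Processes]{Riccati Diffusions for the Hard and Soft Edges of Spiked $\beta$-Corners Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hard edge of the Laguerre $\beta$-corners process and the soft edge of the Gaussian one when $r$ levels are critically perturbed. For every $\beta>0$ and every $r$, we show that the limiting law of each eigenvalue is obtained by counting the explosions of an explicit system of $r$ diffusions. Descriptions of this kind were found by Bloemendal and Vir\'ag and by Ram\'irez and Rider for $r=1$ and for $\beta=1,2,4$, where tridiagonal or band matrix models exist. In place of such a model we use a system of differential equations, one for each level, that holds exactly at finite size. The system also shows that one Brownian motion is enough: at the soft edge, the multi-spike law is a non-explosion probability for an $\mathrm{SLE}_{8/\beta}(2,\ldots,2)$ driving function with a Riccati drift.
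\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The Hermite and Laguerre $\beta$-ensembles have densities proportional to
\[
\prod_{i=1}^n W(\lambda_i)\prod_{i<j}|\lambda_i-\lambda_j|^\beta
\]
for a Gaussian or a gamma weight $W$. For general $\beta>0$, their extreme points are usually studied through the tridiagonal models of \cite{DE}. Oscillation theory turns the scaling limit of such a model into a one-dimensional \emph{Riccati diffusion}, whose explosions count the eigenvalues beyond a given point. This describes both the soft edge \cite{RRV} and the hard edge \cite{RR09}.

Each ensemble is one level of an interlacing array $\lambda^1,\ldots,\lambda^n$, called a $\beta$-corners process, in which level $k$ has $k$ points. These arrays carry one free parameter per level. Set $\theta=\beta/2$ throughout. Let $\gamma_{i,k}$, $i\ge1$, be gamma variables of shape $\theta$ and rate $1$, and let $g_k$ be standard Gaussians.

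In the \emph{Laguerre $\beta$-corners process} with real parameter $N>n-1$ and rates $\sigma_1,\ldots,\sigma_n>0$, level $k$ is the zero set of
\begin{equation}\label{eq:lag}
\sigma_k-\frac{\gamma_{0,k}}{z}-\sum_{i=1}^{k-1}\frac{\gamma_{i,k}}{z-\lambda_{i,k-1}},
\end{equation}
where $\gamma_{0,k}$ is a gamma variable of shape $\theta(N-k+1)$ and rate $1$. In the \emph{Gaussian $\beta$-corners process} with sources $a_1,\ldots,a_n\in\R$, level $k$ is the zero set of
\begin{equation}\label{eq:her}
z-a_k-g_k-\sum_{i=1}^{k-1}\frac{\gamma_{i,k}}{z-\lambda_{i,k-1}}.
\end{equation}
All the $\gamma_{i,k}$ and $g_k$ are independent. For $\beta=1,2,4$, \eqref{eq:lag} gives the squared singular values of the first $k$ columns of a Gaussian matrix with $N$ rows whose $j$-th column has variance $\theta/\sigma_j$. Likewise, \eqref{eq:her} gives the eigenvalues of the corners of a Gaussian matrix plus $\operatorname{diag}(a)$. When the parameters are all equal, every level is a classical $\beta$-ensemble.

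The tridiagonal model captures one step of these recursions but not several. This is one reason why Gorin and Kleptsyn \cite{GK} and Lerner-Brecher \cite{LB} studied the multilevel soft and hard edges at $\beta=\infty$.

The same obstacle appears when $r$ of the parameters, the \emph{spikes}, differ from the rest, as in the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}. One spike can be treated for all $\beta$ \cite{BV1,RR17}. For $r$ spikes and $\beta=1,2,4$, Bloemendal and Vir\'ag \cite{BV2} and Ram\'irez and Rider \cite{RR17} used band matrices over $\R$, $\mathbb C$ and $\mathbb H$ to describe the limit laws by systems of $r$ diffusions. In these systems $\beta$ is only a coefficient. It was left open which ensembles, if any, they describe for other values of $\beta$. We answer this question at both edges.

\subsection{The Main Results}
Below, $b,b_1,\ldots,b_r$ are independent standard Brownian motions. When $\beta<1$ the particles in our equations can collide. Section \ref{sec:diff} explains how the equations are then understood.

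\begin{theorem}[Hard edge]\label{thm:hard}
Fix $\beta>0$, $r\ge1$, $\alpha>-1$ and $c\in(0,\infty)^r$. In \eqref{eq:lag} take
\[
n=M+r,\qquad N=n+\alpha,\qquad \sigma_1=\cdots=\sigma_M=1,\qquad \sigma_{M+j}=M/c_j,
\]
and let $\xi_1<\xi_2<\cdots$ be the points of $M\lambda^n/\theta$. For $k\ge0$ and $\mu>0$ the limit
\[
H_k^\alpha(\mu,c)=\lim_{M\to\infty}\Pb(\xi_{k+1}>\mu)
\]
exists. It is symmetric in $c$ and extends continuously to $c\in(0,\infty]^r$, where a coordinate equal to $\infty$ has the same effect as no spike.

Let $q(0)=c$ and
\begin{equation}\label{eq:q}
dq_i=\frac{2}{\sqrt\beta}\,q_i\,db_i+\Big(\big(\alpha+\tfrac2\beta\big)q_i-q_i^2-\mu e^{-rt}+q_i\sum_{j\ne i}\frac{q_i+q_j}{q_i-q_j}\Big)dt.
\end{equation}
Let $\tau$ be the first time a particle reaches $0$, let $\ell$ be the number of particles at $0$ at that time, and let $q^*$ be $q(\tau)$ with these particles moved to $\infty$. Then, with $H_k^\alpha=0$ for $k<0$,
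\begin{equation}\label{eq:hardrec}
H_k^\alpha(\mu,c)=\Pb(\tau=\infty)+\E\big[H_{k-\ell}^{\alpha+\ell}(\mu e^{-r\tau},q^*);\ \tau<\infty\big].
\end{equation}
In particular, $H_0^\alpha(\mu,c)$ is the probability that no particle ever reaches $0$.
\end{theorem}

By induction on $k$, \eqref{eq:hardrec} and continuity at $\infty$ determine every $H^\alpha_k$. In words, each particle that reaches $0$ accounts for one eigenvalue below $\mu$. That particle restarts at $\infty$, and $\alpha$ increases by one, which is a step down in the corners process.

\begin{theorem}[Soft edge]\label{thm:soft}
Fix $\beta>0$, $r\ge1$ and $w\in\R^r$. In \eqref{eq:her} take
\[
n=M+r,\qquad a_1=\cdots=a_M=0,\qquad a_{M+j}=\sqrt{\theta M}\,(1-M^{-1/3}w_j),
\]
and let $\xi_1<\xi_2<\cdots$ be the points of $M^{2/3}(2-\lambda^n/\sqrt{\theta M})$. For $k\ge0$ and $x\in\R$ the limit
\[
F_k(x,w)=\lim_{M\to\infty}\Pb(\xi_{k+1}>-x)
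\]
exists. It is symmetric in $w$ and extends continuously to $w\in(-\infty,\infty]^r$, where a coordinate equal to $+\infty$ can be deleted.

Let $p(0)=w$ and
\begin{equation}\label{eq:p}
dp_i=\frac{2}{\sqrt\beta}\,db_i+\Big(x+rt-p_i^2+\sum_{j\ne i}\frac{2}{p_i-p_j}\Big)dt.
\end{equation}
Let $\tau$ be the first time a particle reaches $-\infty$, let $\ell$ be the number of particles that do so at that time, and let $p^*$ be $p(\tau)$ with these particles moved to $+\infty$. Then, with $F_k=0$ for $k<0$,
\begin{equation}\label{eq:softrec}
F_k(x,w)=\Pb(\tau=\infty)+\E\big[F_{k-\ell}(x+r\tau,p^*);\ \tau<\infty\big].
\end{equation}
\end{theorem}

Thus $F_k$ is the probability of at most $k$ explosions in the Bloemendal--Vir\'ag system, where starting at $+\infty$ means the limit of starting at large finite positions. Sending all the $w_j$ to $+\infty$ shows that for \emph{every} $r$ and $\beta$ the $r$-particle system \eqref{eq:p} produces the Tracy--Widom$_\beta$ law.

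The generator of \eqref{eq:p} is a sum of $r$ operators, and our last result says that each of them annihilates $F_k$.

\begin{theorem}\label{thm:one}
Where the $w_j$ are distinct, $F_k$ is smooth and satisfies, for each $i=1,\ldots,r$,
\begin{equation}\label{eq:system}
\partial_xF_k+\frac2\beta\partial_i^2F_k+(x-w_i^2)\partial_iF_k+\sum_{j\ne i}\frac{\partial_iF_k-\partial_jF_k}{w_i-w_j}=0.
\end{equation}
Moreover, let $w_1\le\cdots\le w_r$, $p(0)=w$ and
\begin{equation}\label{eq:loewner}
dp_1=\frac{2}{\sqrt\beta}\,db+\Big(x+t-p_1^2+\sum_{j\ge2}\frac1{p_1-p_j}\Big)dt,\qquad dp_j=\frac{dt}{p_j-p_1}\quad(j\ge2).
\end{equation}
If $\tau$ is the explosion time of $p_1$, then
\[
F_k(x,w)=\Pb(\tau=\infty)+\E\big[F_{k-1}\big(x+\tau,(p_2(\tau),\ldots,p_r(\tau))\big);\ \tau<\infty\big].
\]
\end{theorem}

So the largest eigenvalue with any number of spikes is governed by the rank one Riccati diffusion, with the remaining spikes carried by the Loewner flow that it drives.

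\begin{remark}
When $\theta(\alpha+1)=1$, translating the eigenvalues in \eqref{eq:denslag} below gives $H_0^\alpha(\mu,c)=\exp(-\theta\mu(1+\sum_j1/c_j))$. One can check by hand that $\mathcal L-r\mu\partial_\mu$ annihilates this function, where $\mathcal L$ is the generator of \eqref{eq:q} at $t=0$.
\end{remark}

\subsection{Related Literature}
The equations \eqref{eq:q} and \eqref{eq:p} are those of \cite{RR17} and \cite{BV2}. To our knowledge, Theorems \ref{thm:hard} and \ref{thm:soft} are new whenever $r\ge2$ and $\beta\notin\{1,2,4\}$, and Theorem \ref{thm:one} is new for $r\ge 2$ and every $\beta$. The recursive models with general parameters go back to \cite{FR,For13,DEKV}. Petrov and Xu \cite{PX} study them at fixed size and list several spikes at general $\beta$ as an open problem.

Multilevel limits of spiked corners processes are the subject of the recent paper \cite{LS}, and limiting Markov chains defined by random meromorphic functions appear in \cite{NV}. We claim no priority for the existence of the limits in Section \ref{sec:chains}, which we prove because we need it in a specific form. When the number of levels grows, one is led to the Airy$_\beta$ line ensemble \cite{GXZ,HZ,HXX}, which is described by moment formulas or by an infinite-dimensional evolution.

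Our finite-size equations are of the type found by Muirhead \cite{Mui} and Kaneko \cite{Kan} for hypergeometric functions of a matrix argument. Viewing such a system as a family of Loewner evolutions that may be run in any order is an idea from SLE theory \cite{Car,Dub}. For one spike, the resemblance between \eqref{eq:system} and the equations of conformal field theory was used by Rumanov \cite{Rum}.

\subsection{Our Methods}
In Section \ref{sec:finite} we regard the law of the number of eigenvalues beyond a point as a function of all $n$ parameters. One integration by parts against the Dunkl kernel shows that it satisfies $n$ second order equations. The $i$-th equation involves the other parameters only through first derivatives. It therefore remains closed when $M$ of the parameters are merged into a single variable, and that variable becomes the time of the diffusion.

In Section \ref{sec:chains} we construct the edge limits level by level, and find out what happens when a spike becomes infinitely strong or infinitely weak. In Section \ref{sec:proofs} the equations produce martingales, and optional stopping proves the theorems.

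The diffusions describe one threshold at a time. We do not obtain a random operator, and joint laws at several thresholds or levels are described here only through the Markov chains of Section \ref{sec:chains}.

\section{The $\beta$-Corners Processes with Parameters}\label{sec:finite}

\subsection{The Density of a Level}
Write $\Delta(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$. Let $s_{ij}$ exchange the $i$-th and $j$-th variables, and let
\[
T_i=\partial_i+\theta\sum_{j\ne i}\frac{1-s_{ij}}{\lambda_i-\lambda_j}
\]
be the Dunkl operators. The Dunkl kernel $E(\lambda,y)$ is the entire function with $T_iE(\cdot,y)=y_iE(\cdot,y)$ and $E(0,y)=1$. It satisfies $E(\lambda,y)=E(y,\lambda)$. For real $y$, it is the Laplace transform in $\lambda$ of a probability measure on the convex hull of the permutations of $y$ \cite{Ros}.

The average of $E$ over permutations of $\lambda$ is the multivariate Bessel function $B(\lambda,y)$. We use its integral formula (see \cite[Section 2]{GM}). With $d_k=\sum_i\lambda_{i,k}-\sum_i\lambda_{i,k-1}$,
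\begin{equation}\label{eq:bessel}
B(\lambda^n,y)=\mathrm{const}\int e^{\sum_ky_kd_k}\prod_{k=2}^n\Lambda(\lambda^k,\lambda^{k-1})\,d\lambda^1\cdots d\lambda^{n-1}.
\end{equation}
The integral is over interlacing arrays, and $\Lambda(\lambda,\nu)=\Delta(\lambda)^{1-2\theta}\Delta(\nu)\prod_{i,j}|\lambda_i-\nu_j|^{\theta-1}$.

The next statement is known \cite{For13,DEKV,PX}; we recall the derivation.

\begin{proposition}\label{prop:density}
Up to constants that do not depend on $\sigma$ or $a$, the density of $\lambda^n$ is
\begin{equation}\label{eq:denslag}
\prod_i\sigma_i^{\theta N}\prod_i\lambda_i^{\theta(N-n+1)-1}\,\Delta(\lambda)^{2\theta}B(\lambda,-\sigma)
\end{equation}
on $(0,\infty)^n$ in the Laguerre case, and
\begin{equation}\label{eq:densher}
e^{-|a|^2/2}e^{-|\lambda|^2/2}\Delta(\lambda)^{2\theta}B(\lambda,a)
\end{equation}
in the Gaussian case. In particular, the law of $\lambda^n$ is symmetric in the parameters.
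\end{proposition}

\begin{proof}
Change variables from the coefficients of \eqref{eq:lag} or \eqref{eq:her} to their zeros, as in \cite{FR} and \cite[Section 4.3]{For10}. The transition density from $\lambda^{k-1}$ to $\lambda^k$ is a constant times
\[
\frac{\Delta(\lambda^k)^{2\theta}W_k(\lambda^k)}{\Delta(\lambda^{k-1})^{2\theta}W_{k-1}(\lambda^{k-1})}\,\Lambda(\lambda^k,\lambda^{k-1})\,V_k.
\]
In the Laguerre case $W_k(\lambda)=\prod_i\lambda_i^{\theta(N-k+1)-1}$ and $V_k=\sigma_k^{\theta N}e^{-\sigma_kd_k}$. In the Gaussian case $W_k(\lambda)=e^{-|\lambda|^2/2}$ and $V_k=e^{a_kd_k-a_k^2/2}$. The fractions telescope, and \eqref{eq:bessel} integrates out the lower levels.
\end{proof}

\subsection{Differential Equations for the Counting Function}
Fix $k\ge0$. In the Gaussian case, let $P(a)$ be the probability that $\lambda^n$ has at most $k$ positive points. In the Laguerre case, let $Q(\sigma)$ be the probability that $\lambda^n$ has at most $k$ points in $(0,1)$. By Proposition \ref{prop:density}, both functions are smooth and symmetric.

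\begin{proposition}\label{prop:pde}
Let $1\le i\le n$, and suppose that the $i$-th parameter differs from the others. Then
\begin{equation}\label{eq:pdeher}
\partial_i^2P+a_i\partial_iP+\theta\sum_{j\ne i}\frac{\partial_iP-\partial_jP}{a_i-a_j}=0,
\end{equation}
and, with $\vartheta_i=\sigma_i\partial_i$,
\begin{equation}\label{eq:pdelag}
\vartheta_i^2Q+(\sigma_i-\theta N)\vartheta_iQ+\theta\sum_{j\ne i}\frac{\sigma_i}{\sigma_i-\sigma_j}(\vartheta_iQ-\vartheta_jQ)=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega=\Delta^{2\theta}$ and $E=E(\cdot,y)$. For any function $u$ of $\lambda$,
\[
\big((T_iu)E+u\,T_iE\big)\omega=\partial_i(uE\omega)-\theta\sum_{j\ne i}\frac{(s_{ij}u)E+u\,(s_{ij}E)}{\lambda_i-\lambda_j}\,\omega.
\]
The $j$-th term of the sum is odd under $s_{ij}$. Suppose that $u$ is locally absolutely continuous in $\lambda_i$ and that all the terms are integrable. Then
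\begin{equation}\label{eq:ibp}
\int(T_iu)E\,\omega\,d\lambda=-y_i\int uE\,\omega\,d\lambda.
\end{equation}
For the two functions $u$ used below, integrability follows from $\theta>0$ and the Laplace representation of $E$. We also use that a symmetric function $\Phi(y)$ satisfies
\begin{equation}\label{eq:sym}
T_i\Phi=\partial_i\Phi,\qquad T_i^2\Phi=\partial_i^2\Phi+\theta\sum_{j\ne i}\frac{\partial_i\Phi-\partial_j\Phi}{y_i-y_j}.
\end{equation}

\emph{Gaussian case.} Let $f(\lambda)$ be $e^{-|\lambda|^2/2}$ times the indicator that at most $k$ coordinates are positive. Since $f$ is symmetric, $\Phi(a)=\int fE(\lambda,a)\omega\,d\lambda$ is a constant multiple of $e^{|a|^2/2}P(a)$.

Take $u=\lambda_if$. The factor $\lambda_i$ removes the jump of $f$ at $\lambda_i=0$, so $u$ is locally absolutely continuous in $\lambda_i$, and
\[
T_iu=\big(1+\theta(n-1)-\lambda_i^2\big)f.
\]
Multiplying the integrand of $\Phi$ by $\lambda_i$ is the same as applying $T_i$ in the variable $a$. Hence \eqref{eq:ibp} reads
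\[
T_i^2\Phi-a_iT_i\Phi-(1+\theta(n-1))\Phi=0.
\]
Substituting $\Phi=e^{|a|^2/2}P$ and using \eqref{eq:sym} gives \eqref{eq:pdeher}.

\emph{Laguerre case.} Let $\rho=\theta(N-n+1)-1>-1$. On $(0,\infty)^n$, let $f$ be $\prod_j\lambda_j^\rho$ times the indicator that at most $k$ coordinates are less than $1$, and let $f=0$ elsewhere. Then $\Phi(\sigma)=\int fE(\lambda,-\sigma)\omega\,d\lambda$ is a constant multiple of $\prod_j\sigma_j^{-\theta N}Q(\sigma)$.

The function $u=\lambda_i(\lambda_i-1)f$ is locally absolutely continuous in $\lambda_i$. Since $1+\rho+\theta(n-1)=\theta N$,
\[
T_iu=\Big((\theta N+1)\lambda_i+\theta\sum_{j\ne i}\lambda_j-\theta N\Big)f.
\]
Now multiplication by $\lambda_j$ corresponds to $-T_j$ in the variable $\sigma$, and \eqref{eq:ibp} becomes
\[
\sigma_i(T_i^2+T_i)\Phi+(\theta N+1)\partial_i\Phi+\theta\sum_{j\ne i}\partial_j\Phi+\theta N\Phi=0.
\]
Multiplying by $\sigma_i$ and using \eqref{eq:sym}, we get
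\[
(\vartheta_i+\sigma_i)(\vartheta_i+\theta N)\Phi+\theta\sum_{j\ne i}\frac{\sigma_i}{\sigma_i-\sigma_j}(\vartheta_i-\vartheta_j)\Phi=0,
\]
where $\sigma_i$ acts by multiplication from the left. Passing from $\Phi$ to $Q$ replaces each $\vartheta_j$ by $\vartheta_j-\theta N$, which gives \eqref{eq:pdelag}.
\end{proof}

\subsection{The Equations in Edge Coordinates}
We now set $M$ of the parameters equal to a common value. The derivatives in these $M$ parameters add up to the derivative in that value, so the first $r$ equations close.

At the soft edge put $\delta=M^{-1/3}$ and $R=\sqrt{\theta M}$. Shifting all the sources by a constant shifts the whole array by that constant. Therefore
\[
f^M(x,y):=P\big(-R(1+\delta y_1),\ldots,-R(1+\delta y_r),-R(2+\delta^2x),\ldots,-R(2+\delta^2x)\big)
\]
is the probability $\Pb(\xi_{k+1}>-x)$ of Theorem \ref{thm:soft} with $w_j=y_j-\delta x$. Let $D_i=1-\delta y_i+\delta^2x$, and write $\partial_i$ for $\partial/\partial y_i$. Multiplying \eqref{eq:pdeher} by $R^2\delta^2/\theta=1/\delta$ gives, for $i\le r$,
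\begin{equation}\label{eq:softM}
\frac{\partial_xf^M}{D_i}+\frac2\beta\partial_i^2f^M+\frac{x-y_i^2+\delta xy_i}{D_i}\,\partial_if^M+\sum_{j\le r,\,j\ne i}\frac{\partial_if^M-\partial_jf^M}{y_i-y_j}=0.
\end{equation}

At the hard edge, multiplying all the rates by a constant divides the array by that constant. Therefore
\[
h^M(x,y):=Q\big(\theta e^{y_1},\ldots,\theta e^{y_r},\theta e^x/M,\ldots,\theta e^x/M\big)
\]
is the probability $\Pb(\xi_{k+1}>\mu)$ of Theorem \ref{thm:hard} with $\mu=e^x$ and $c_j=e^{x-y_j}$. Now let $D_i=1-e^{x-y_i}/M$. Dividing \eqref{eq:pdelag} by $\theta$ and summing over $i\le r$ gives
\begin{equation}\label{eq:hardM}
\sum_{i=1}^r\Big[-\frac{\partial_x}{D_i}+\frac2\beta\partial_i^2+\Big(e^{y_i}-\alpha-r+\frac{e^{x-y_i}}{D_i}+\sum_{j\le r,\,j\ne i}\coth\frac{y_i-y_j}2\Big)\partial_i\Big]h^M=0.
\end{equation}
In both cases, $D_i\to1$ together with all derivatives, locally uniformly, as $M\to\infty$.

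\section{The Edge Limits as Markov Chains}\label{sec:chains}

Let $\xi^{j,M}=(\xi^{j,M}_1<\xi^{j,M}_2<\cdots)$ be level $M+j$, rescaled as in Theorem \ref{thm:hard} or \ref{thm:soft}. Consecutive levels interlace:
\[
\xi_1^{j,M}<\xi_1^{j-1,M}<\xi_2^{j,M}<\cdots.
\]
In each step below, $\gamma_1,\gamma_2,\ldots$ are fresh independent gamma variables of shape $\theta$.

\subsection{The Hard Edge}
Level $M$ is a Laguerre $\beta$-ensemble with exponent $\theta(\alpha+r+1)-1$. By \cite{RR09}, its rescaled points converge in finite dimensional distributions to a sequence $0<\xi_1^0<\xi_2^0<\cdots$, the spectrum of the stochastic Bessel operator with parameter $\alpha+r$.

\begin{proposition}\label{prop:hardchain}
Suppose that $c^M\to c\in(0,\infty]^r$. Then $(\xi^{j,M})_{0\le j\le r}$ converges in finite dimensional distributions to $(\xi^j)_{0\le j\le r}$. Each level satisfies $\sum_i1/\xi_i^j<\infty$, and $\xi^j$ is the set of solutions of
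\begin{equation}\label{eq:hardstep}
m^{j-1}(z):=-\frac{\gamma_0}z+\sum_{i\ge1}\frac{\gamma_i}{\xi_i^{j-1}-z}=-\frac\theta{c_j}.
\end{equation}
Here $\gamma_0$ is an independent gamma variable of shape $\theta(\alpha+r-j+1)$.
\end{proposition}

\begin{proof}
For finite $M$, \eqref{eq:hardstep} is exactly \eqref{eq:lag} after rescaling. So we only need to control the tails of the sums.

Level $M-K$ has density proportional to $\Delta^{2\theta}\prod_i\lambda_i^\rho e^{-\lambda_i}$ with $\rho=\theta(\alpha+r+K+1)-1$. If $\rho>0$, integrating by parts with $\sum_i\partial_i$ shows that $\E\sum_i1/\lambda_{i,M-K}=(M-K)/\rho$. By interlacing,
\[
\E\sum_{i>K}1/\xi_i^{0,M}\le\theta/\rho.
\]
This tends to $0$ as $K\to\infty$, uniformly in $M$. Interlacing passes the same property to the levels $j\le r$.

We now argue by induction on $j$. Couple the levels $j-1$ so that they converge almost surely, and use the same $\gamma_i$ for all $M$. By the tail bound, the left side of \eqref{eq:hardstep} converges in probability, locally uniformly away from its poles. The limit increases strictly from $-\infty$ to $+\infty$ between consecutive poles. Hence the solutions converge.
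\end{proof}

\subsection{The Soft Edge}
Put
\[
G^{j,M}(z)=\sum_i\frac1{\xi_i^{j,M}-z}-\frac1\delta.
\]
After rescaling, \eqref{eq:her} says that $\xi^{j,M}$ is the set of solutions of $m^{j-1,M}(z)=w_j$, where
\[
m^{j-1,M}(z)=G^{j-1,M}(z)+\sum_i\frac{\gamma_i/\theta-1}{\xi_i^{j-1,M}-z}+\delta z+\sqrt{\delta/\theta}\,g_{M+j}.
\]

We use two facts about the unperturbed level $M$. First, by \cite{RRV}, its rescaled points converge in finite dimensional distributions to the spectrum $\xi_1^0<\xi_2^0<\cdots\to\infty$ of the stochastic Airy operator $-\partial_t^2+t+\frac2{\sqrt\beta}b'(t)$ with Dirichlet condition at $0$.

Second, let $s_M$ be the Stieltjes transform of the empirical measure of $\lambda^M/R$, and let $s$ be that of the semicircle law on $[-2,2]$. The optimal local law \cite[Theorem 1.1]{BMP} gives
\[
\E|s_M(2+\ii\eta)-s(2+\ii\eta)|\le \frac{C}{M\eta}+Ce^{-M/C}\eta^{-1/2}
\]
for all small $\eta>0$. Taking $\eta=\delta^2v$ with $v\ge1$ fixed yields
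\begin{equation}\label{eq:local}
\limsup_{M\to\infty}\E\big|G^{0,M}(\ii v)+\sqrt{-\ii v}\big|\le C/v.
\end{equation}

\begin{proposition}\label{prop:softchain}
Suppose that $w^M\to w\in\R^r$. Then $(\xi^{j,M},G^{j,M}(\ii))_{0\le j\le r}$ converges in finite dimensional distributions to a limit $(\xi^j,G^j(\ii))_{0\le j\le r}$. Set
\[
G^j(z)=G^j(\ii)+\sum_i\Big(\frac1{\xi^j_i-z}-\frac1{\xi^j_i-\ii}\Big).
\]
Then $\xi^j$ is the set of solutions of
\begin{equation}\label{eq:softstep}
m^{j-1}(z):=G^{j-1}(z)+\sum_{i\ge1}\frac{\gamma_i/\theta-1}{\xi_i^{j-1}-z}=w_j.
\end{equation}
The function $m^{j-1}$ increases from $-\infty$ to $+\infty$ on $(-\infty,\xi_1^{j-1})$ and between consecutive poles.
\end{proposition}

\begin{proof}
We start with $j=0$. The sum of $(\xi_i^{0,M})^{-2}$ over the points larger than $v$ is at most $\frac2v\operatorname{Im}G^{0,M}(\ii v)$. So \eqref{eq:local} gives
\begin{equation}\label{eq:tail}
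\lim_{K\to\infty}\limsup_{M\to\infty}\Pb\Big(\sum_{i>K}(\xi_i^{j,M})^{-2}>\varepsilon\Big)=0\qquad\text{for all }\varepsilon>0
\end{equation}
when $j=0$. It also shows that $G^{0,M}(\ii)$ is tight.

In any subsequential limit, $G^0$ has the stated form and satisfies $\E|G^0(\ii v)+\sqrt{-\ii v}|\le C/v$. This determines $G^0(\ii)$ as a function of $\xi^0$, so the limit is unique. It also shows that $G^0$ is almost surely unbounded on $\ii[1,\infty)$, which forces
\begin{equation}\label{eq:div}
\sum_i(1+|\xi_i^j|)^{-1}=\infty
\end{equation}
for $j=0$. Interlacing passes \eqref{eq:tail} and \eqref{eq:div} to the later levels.

For the inductive step, couple the levels $j-1$ so that they converge almost surely, and use the same $\gamma_i$ for all $M$. We drop the index $j-1$. The terms $i>K$ of $\sum_i(\gamma_i/\theta-1)/(\xi_i^M-\ii)$ are centered, and their sum has conditional variance $\theta^{-1}\sum_{i>K}|\xi_i^M-\ii|^{-2}$. By \eqref{eq:tail}, $m^M(\ii)\to m(\ii)$ in probability. Next,
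\[
m^M(z)-m^M(\ii)=\delta(z-\ii)+\sum_i\frac{\gamma_i}\theta\Big(\frac1{\xi^M_i-z}-\frac1{\xi^M_i-\ii}\Big),
\]
and \eqref{eq:tail} again controls the tail. Thus $m^M\to m$ in probability, locally uniformly away from the poles.

The same formula for $m$ shows that it increases strictly between its poles. By \eqref{eq:div}, it also shows that $m(z)\to-\infty$ as $z\to-\infty$. So each solution of $m^M=w^M_j$ converges to the corresponding solution of $m=w_j$.

Finally, $G^{j,M}(\ii)-G^{j-1,M}(\ii)$ is an alternating sum of $(t-\ii)^{-1}$ over the points $t$ of two interlacing levels. The points beyond $\xi^M_K$ contribute at most the total variation of $(t-\ii)^{-1}$ on $[\xi_K^M,\infty)$. Hence this difference converges as well.
\end{proof}

\subsection{Extreme Values of the Spikes}
Define $F_k(x,w)=\Pb(\xi^r_{k+1}>-x)$ and $H^\alpha_k(\mu,c)=\Pb(\xi^r_{k+1}>\mu)$ using the two limiting chains. We allow $r=0$. By Proposition \ref{prop:density}, these functions are symmetric in the spikes.

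At the hard edge, the choice $c_j^M=M$ is an unperturbed level. So Proposition \ref{prop:hardchain} shows that a coordinate $c_j=\infty$ can be deleted without changing $\alpha$. At the soft edge we \emph{define} $F_k$ at $w_j=+\infty$ by deleting that coordinate.

We extend both functions to the opposite end. If $w$ has $\ell$ coordinates equal to $-\infty$, or $c$ has $\ell$ coordinates equal to $0$, we set
\begin{equation}\label{eq:glue}
F_k(x,w)=F_{k-\ell}(x,w^*),\qquad H_k^\alpha(\mu,c)=H_{k-\ell}^{\alpha+\ell}(\mu,c^*).
\end{equation}
The star replaces those coordinates by $+\infty$.

\begin{lemma}\label{lem:cont}
The function $F_k$ is continuous on $\R\times[-\infty,\infty]^r$ and nondecreasing in each variable. The function $H_k^\alpha$ is continuous on $(0,\infty)\times[0,\infty]^r$, nonincreasing in $\mu$, and nondecreasing in each $c_j$. Moreover, locally uniformly in $(x,y)\in\R^{1+r}$,
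\[
f^M(x,y)\to F_k(x,y),\qquad h^M(x,y)\to H_k^\alpha\big(e^x,(e^{x-y_j})_j\big).
\]
\end{lemma}

\begin{proof}
First, no level charges a fixed point $z$. Suppose a level is produced by \eqref{eq:hardstep} or \eqref{eq:softstep}. If $z$ is a point of the previous level, it is not a point of the new one, by strict interlacing. Otherwise $m^{j-1}(z)$ has a continuous conditional law, because of $\gamma_1$.

At the hard edge this covers $\xi^0$ too, since it arises from parameter $\alpha+r+1$ by a step with $c=\infty$. At the soft edge, write $b(t)=\tilde b(t)+b(1)\min(t,1)$, where $\tilde b$ is independent of $b(1)$. Each eigenvalue of the stochastic Airy operator is strictly increasing in $b(1)$, and so has no atom. This proves continuity in $x$ and in $\mu$.

To vary one spike, first remove any others that sit at an endpoint, using deletion or \eqref{eq:glue}. Then use symmetry to put the chosen spike last. The number of points of $\xi^r$ below $-x$ equals the corresponding number for $\xi^{r-1}$ plus $\mathbf 1\{m^{r-1}(-x)>w_r\}$. At the hard edge the increment is $\mathbf 1\{m^{r-1}(\mu)>-\theta/c_r\}$, and $\xi^{r-1}$ is the limit with $r-1$ spikes and parameter $\alpha+1$.

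In each case $m^{r-1}$ takes a finite value with a continuous law. This gives monotonicity and continuity in the last spike, including at both endpoints. A function that is monotone and continuous in each variable separately is jointly continuous.

Finally, Propositions \ref{prop:hardchain} and \ref{prop:softchain} allow the spikes to depend on $M$. Since the limits have no atoms, the threshold may depend on $M$ as well. Convergence along all such sequences is locally uniform convergence.
\end{proof}

\begin{lemma}\label{lem:one}
As $x\to\infty$, $F_0(x,0,\ldots,0)\to1$. If $\mu\to0$ and $\mu/\min_jc_j\to0$, then $H_0^\alpha(\mu,c)\to1$.
\end{lemma}

\begin{proof}
The first claim holds because $\xi_1^r$ is finite. For the second, put $S_j=\sum_i1/\xi_i^j$. Interlacing gives $S_j\le S_{j-1}+1/\xi_1^j$.

If $\xi_1^j>\xi_1^{j-1}/2$, then $1/\xi_1^j\le2S_{j-1}$. Otherwise, \eqref{eq:hardstep} gives $\gamma_0/\xi_1^j\le\theta/c_j+2\sum_i\gamma_i/\xi_i^{j-1}$. In both cases
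\[
S_j\le3S_{j-1}+\frac1{\gamma_0}\Big(\frac\theta{c_j}+2\sum_i\frac{\gamma_i}{\xi_i^{j-1}}\Big).
\]
The last sum has conditional mean $\theta S_{j-1}$. By induction on $j$, $\mu S_j\to0$ in probability. Since $\xi_1^r\ge1/S_r$, the claim follows.
\end{proof}

\section{The Riccati Diffusions}\label{sec:proofs}

\subsection{Construction}\label{sec:diff}
Let $I=\{1,\ldots,r\}$ for Theorems \ref{thm:hard} and \ref{thm:soft}, and let $I=\{1\}$ for Theorem \ref{thm:one}. Let $Y_1\le\cdots\le Y_r$ be the diffusion with generator
\[
\sum_{i\in I}\Big(\frac2\beta\partial_i^2+\sum_{j\ne i}\frac{\partial_i-\partial_j}{y_i-y_j}\Big).
\]
For $I=\{1,\ldots,r\}$ this is Dyson Brownian motion \cite{CL}. For $I=\{1\}$, after a linear time change, it is the driving function of $\mathrm{SLE}_{8/\beta}(2,\ldots,2)$ together with its force points \cite[Theorem 2.2]{MS}.

By these references, for every $\beta>0$ and every weakly ordered starting point, $Y$ exists for all time and is unique in law. It satisfies its stochastic equation with absolutely convergent drift integrals. In particular, It\^o's formula applies, and the denominators vanish only on a null set of times.

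At the soft edge, put $x_t=x+|I|t$. Equations \eqref{eq:p} and \eqref{eq:loewner} add the drift $x_t-p_i^2$ to the coordinates $i\in I$ of $Y$.

At the hard edge, put $x_t=\log\mu-rt$ and $y_i=x_t-\log q_i$. By It\^o's formula, after replacing $b_i$ by $-b_i$, \eqref{eq:q} becomes
\begin{equation}\label{eq:y}
dy_i=\frac2{\sqrt\beta}\,db_i+\Big(e^{y_i}-\alpha-r+e^{x_t-y_i}+\sum_{j\ne i}\coth\frac{y_i-y_j}2\Big)dt.
\end{equation}
Since $\coth(u/2)-2/u$ is smooth, this also adds a smooth drift to $Y$.

In every case Girsanov's theorem defines the process up to the time $\tau_L$, the minimum of $L$ and the exit time from $[-L,L]^r$. We let $\tau=\lim_{L\to\infty}\tau_L$, and we extend the driving Brownian motions to all times. The next lemma shows that $\tau$ is the time appearing in the theorems.

For a smooth function $\phi$ with bounded first and second derivatives, It\^o's formula at the soft edge gives
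\begin{equation}\label{eq:test}
d\sum_{j=1}^r\phi(p_j)=\Big(\sum_{i\in I}(x_t-p_i^2)\phi'(p_i)+O(1)\Big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle=O(1)\,dt.
\end{equation}
The $O(1)$ terms are bounded by deterministic constants, because the interaction contributes only divided differences of $\phi'$.

\begin{lemma}\label{lem:life}
On $\{\tau<\infty\}$, each coordinate has a limit as $t\uparrow\tau$. At the soft edge the limits lie in $[-\infty,\infty)$ and at least one equals $-\infty$. At the hard edge the limits of the $q_i$ lie in $[0,\infty)$ and at least one equals $0$.
\end{lemma}

\begin{proof}
If $\phi'$ has compact support, the drift in \eqref{eq:test} is bounded on bounded time intervals. So $\sum_j\phi(p_j)$ converges as $t\uparrow\tau$. The same is true of $\sum_j\phi(y_j)$ for \eqref{eq:y}.

A countable family of such $\phi$ is dense in $C([-\infty,\infty])$. Hence the empirical measure converges on $[-\infty,\infty]$, and so do the ordered coordinates. By the definition of $\tau$, at least one limit is infinite.

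It remains to exclude the wrong endpoint. At the soft edge, take $\phi$ nondecreasing, equal to $0$ on $(-\infty,0]$, and with $\phi'=1$ on $[1,\infty)$. The drift in \eqref{eq:test} is then bounded above on bounded time intervals, so no particle reaches $+\infty$.

At the hard edge, the interaction terms of \eqref{eq:q} sum to $(r-1)\sum_iq_i$. So for a suitable constant $C$, the process $e^{-Ct}\sum_iq_i$ is a nonnegative local supermartingale and stays finite.
\end{proof}

For \eqref{eq:loewner}, the particles $p_2,\ldots,p_r$ increase, so only $p_1$ reaches $-\infty$.

\subsection{Martingales}
For $t<\tau$, let $U_t=F_k(x_t,p(t))$ at the soft edge and $U_t=H_k^\alpha(e^{x_t},q(t))$ at the hard edge.

\begin{proposition}\label{prop:mart}
The limit $U_{\tau-}=\lim_{t\uparrow\tau}U_t$ exists almost surely, and $U_0=\E\,U_{\tau-}$.
\end{proposition}

\begin{proof}
Consider the soft edge, and work under the law of $Y$ started from $w$. Fix $L$, and define $\tau_L$ from $Y$. Let $X^M$ solve
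\[
\dot X^M=\sum_{i\in I}\frac1{D_i(X^M,Y_i)},\qquad X^M_0=x.
\]
For large $M$ it is defined up to $\tau_L$, and there $X^M_t\to x_t$ uniformly, at a deterministic rate.

Let $Z^M$ be the Girsanov density that adds the drift $(X^M-Y_i^2+\delta X^MY_i)/D_i$ to each coordinate $i\in I$. Let $Z$ be the density that adds the drift $x_t-Y_i^2$. Up to $\tau_L$ these drifts are bounded and converge uniformly, so $Z^M_{t\wedge\tau_L}\to Z_{t\wedge\tau_L}$ in $L^1$.

By It\^o's formula and the sum of \eqref{eq:softM} over $i\in I$, the process $Z^M_tf^M(X^M_t,Y_t)$ stopped at $\tau_L$ is a martingale. By Lemma \ref{lem:cont}, it converges in $L^1$ to $Z_tF_k(x_t,Y_t)$ stopped at $\tau_L$. This says that $U_{t\wedge\tau_L}$ is a martingale under the law of $p$.

The same argument works at the hard edge, with \eqref{eq:hardM} in place of \eqref{eq:softM} and with $\dot X^M=-\sum_i1/D_i$.

Thus $U$ is a continuous local martingale on $[0,\tau)$ with values in $[0,1]$. It therefore converges, and its mean is preserved.
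\end{proof}

\subsection{Paths That Never Explode}

\begin{proposition}\label{prop:inf}
On $\{\tau=\infty\}$, $U_{\tau-}=1$ almost surely.
\end{proposition}

\begin{proof}
Let $\mathcal F_t$ be the underlying filtration. In both cases we use L\'evy's zero-one law: on $\{\tau=\infty\}$, $\Pb(\tau<\infty\mid\mathcal F_t)\to0$ as $t\to\infty$.

\emph{Hard edge.} Consider the largest particle in \eqref{eq:y}. Its interaction terms and the term $e^{x_t-y_i}$ are positive. So it dominates the solution of
\[
dy=\frac2{\sqrt\beta}\,db+(e^y-\alpha-r)\,dt
\]
driven by the same noise. This diffusion explodes to $+\infty$ with positive probability from every starting point, and that probability is nondecreasing in the starting point.

By the zero-one law, $\max_iy_i(t)\to-\infty$ on $\{\tau=\infty\}$. This means that $e^{x_t}/\min_iq_i(t)\to0$. Since also $e^{x_t}\to0$ and $H_k^\alpha\ge H_0^\alpha$, Lemma \ref{lem:one} gives $U_t\to1$.

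\emph{Soft edge.} We first show that, on $\{\tau=\infty\}$,
\begin{equation}\label{eq:above}
p_1(t)\ge-x_t^{1/2}+x_t^{-1/4}\qquad\text{for all large }t.
\end{equation}
Suppose that the process starts from a large $x$ with $p_1(0)\le-x^{1/2}+x^{-1/4}$. Put
\[
\kappa=\sqrt{x+r},\qquad \psi(t)=\frac{\sinh(\kappa(1-t))}{\sinh\kappa}.
\]
On $[0,1]$, the drift of the lowest particle is at most $\kappa^2-p_1^2$. If $\tau>1$, apply It\^o's formula to $\psi^2p_1$. Using $\psi(0)=1$, $\psi(1)=0$ and $2\psi\psi'p_1-\psi^2p_1^2\le\psi'^2$, we get
\[
0\le p_1(0)+\int_0^1(\psi'^2+\kappa^2\psi^2)\,dt+\frac2{\sqrt\beta}\int_0^1\psi^2\,db_1.
\]
The first integral equals $\kappa\coth\kappa$, so the first two terms add up to at most $2x^{-1/4}$ for large $x$. The last term is a centered Gaussian with variance asymptotic to $x^{-1/2}/\beta$. Hence the inequality fails with probability at least a constant depending only on $\beta$, and when it fails, $\tau\le1$. The Markov property and the zero-one law now give \eqref{eq:above}.

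Next we show that $p_1(t)\ge0$ at arbitrarily large times. Take a smooth nondecreasing $\phi$ with $\phi'=1$ on $(-\infty,0]$ and $\phi'=0$ on $[1,\infty)$. When \eqref{eq:above} holds and $t$ is large, every particle with $p_i\le1$ satisfies $x_t-p_i^2\ge x_t^{1/4}$.

Suppose that $p_1(t)<0$ for all large $t$. Then the drift in \eqref{eq:test} is eventually at least $x_t^{1/4}-O(1)$, while $\mathcal M_t=o(t)$. So $\sum_j\phi(p_j)\to\infty$. This is impossible, because $\phi$ is bounded above.

At the times when $p_1(t)\ge0$, monotonicity gives $U_t\ge F_0(x_t,0,\ldots,0)$. The right side tends to $1$ by Lemma \ref{lem:one}. Since $U_t$ converges, its limit is $1$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorems \ref{thm:hard} and \ref{thm:soft}]
The existence, symmetry and continuity of the limits were proved in Section \ref{sec:chains}. By Propositions \ref{prop:mart} and \ref{prop:inf},
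\begin{equation}\label{eq:final}
U_0=\Pb(\tau=\infty)+\E[U_{\tau-};\ \tau<\infty].
\end{equation}
On $\{\tau<\infty\}$, Lemma \ref{lem:life} shows that the configuration converges, and Lemma \ref{lem:cont} lets us evaluate $U_{\tau-}$ at the limiting configuration. By \eqref{eq:glue}, the value is $H^{\alpha+\ell}_{k-\ell}(\mu e^{-r\tau},q^*)$ at the hard edge and $F_{k-\ell}(x+r\tau,p^*)$ at the soft edge. This proves \eqref{eq:hardrec} and \eqref{eq:softrec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The formula for $F_k$ is \eqref{eq:final} with $I=\{1\}$. In that case $\ell=1$, and the coordinate moved to $+\infty$ is deleted.

Where the $y_j$ are distinct, the coefficients of \eqref{eq:softM} converge smoothly to those of \eqref{eq:system}, and $f^M\to F_k$ locally uniformly. So each equation \eqref{eq:system} holds there in the sense of distributions. The sum of these equations is a parabolic equation with smooth coefficients. Hence $F_k$ is smooth in this region, and the equations hold classically.
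\end{proof}

\end{document}
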